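\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\tE}{\widetilde{\mathbf E}}
\newcommand{\tP}{\widetilde{\mathbf P}}
\newcommand{\tW}{\widetilde W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Isolated vertices in the supercritical partial duplication graph:\\ exact rates and fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The partial duplication graph grows by copying a uniformly chosen vertex, the copy inheriting each edge independently with probability $p$. Let $p^*$ solve $pe^p=1$. For $p>p^*$, the number $F_0(n)$ of isolated vertices in the graph of size $n$ satisfies $F_0(n)/n\to I$ with a random limit $I$.

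We find the second-order term for every $p\in(p^*,1)$. (i) For $p<(\sqrt{17}-1)/4$, the difference $nI-F_0(n)$ has almost sure asymptotics on an explicit scale $n^\gamma(\log n)^{-\kappa}$ with $\gamma>1/2$. The random prefactor oscillates periodically in $\log n$ if $p^2<\log(1/p)$, and converges otherwise. Above $(\sqrt{17}-1)/4$ the fluctuations are mixed normal on the scale $\sqrt n$, and at this value both terms appear. (ii) For $p\le(\sqrt{17}-1)/4$, we obtain almost sure asymptotics for the number of vertices of each fixed degree. (iii) The prefactors are positive with positive probability, and almost surely positive if and only if $p<e\log(1/p)$.
\end{abstract}

\section{Introduction}

Random graphs that grow by incomplete copying of vertices were proposed as models of protein interaction networks by \citet{Bhan} and \citet{Chung}. For the basic model, with edge retention probability $p$, \citet[Theorem~1 of the arXiv version]{HP16} discovered a phase transition at the solution $p^*\approx0.567143$ of $pe^p=1$. For $p\le p^*$ the frequency of isolated vertices tends to one. For $p>p^*$ its expectation tends to an explicit number smaller than one.

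Several refinements are known. \citet{HP21} give decay rates for the expected frequency of non-isolated vertices when $p\le p^*$, and show that for $p>p^*$ the frequency of isolated vertices has a non-deterministic almost sure limit. For $p<1/e$, the degrees of the non-isolated vertices are described by \citet{Jordan} and \citet{JTS}. For $p>p^*$, \citet{BL} prove that the logarithm of the degree of a random non-isolated vertex is asymptotically normal. In related models, \citet{LRZ} bound the number of isolated vertices, and \citet{Dey} prove concentration of the degree distribution for $p<p^*$. We know of no earlier result on the pathwise speed of convergence, or on the fluctuations, of the frequency of isolated vertices above $p^*$.

Theorem~\ref{T1} settles these questions for all $p\in(p^*,1)$. Isolated vertices reproduce as in a P\'olya urn, which causes fluctuations of order $\sqrt n$. In addition, vertices of small positive degree keep producing new isolated vertices. The main work is to count these vertices, although they form a vanishing fraction of the graph and are strongly dependent through common neighbors; see Theorem~\ref{T2}. Theorem~\ref{T3} shows that the dependence matters: for large $p$, vertices of degree one die out although their expected number diverges.

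\section{Model and results}

\subsection{Model}

\begin{definition}[Partial duplication graph]
Let $G_{n_0}$ be a deterministic simple graph with $n_0$ vertices and at least one edge. To obtain $G_{n+1}$ from $G_n$, choose a vertex $v$ uniformly, add a vertex $v'$, and join $v'$ to each neighbor of $v$ independently with probability $p$. We write $D_v$ for the degree of $v$ and $F_k(n)$ for the number of vertices of degree $k$ in $G_n$. Further, $F_k^\circ(n):=F_k(n)/n$ and $H_q(n):=\sum_{k\ge0}q^kF_k(n)$. A \emph{leaf} is a vertex of degree one, and
\[
\cE:=\{F_1(n)\ge1\text{ for infinitely many }n\}.
\]
\end{definition}

Throughout, $p^*<p<1$.

\begin{definition}[Exponents and critical values]
Put $\bar p:=1-p$, $L:=\log(1/p)$ and $\ell:=L/p\in(0,1)$. Let
\[
p_1\approx0.652919,\qquad p_2\approx0.756945,\qquad p_3=\tfrac14(\sqrt{17}-1)\approx0.780776
\]
be the solutions of $p^2=L$, of $p=eL$ and of $1/p-p=1/2$, respectively. Define
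\[
\gamma:=\begin{cases}(1+\log\ell)/\ell,&p\le p_1,\\ 1/p-p,&p\ge p_1,\end{cases}
\qquad
\kappa:=\begin{cases}3/2,&p<p_1,\\1/2,&p=p_1,\\0,&p>p_1,\end{cases}
\qquad c_n:=\frac{n^\gamma}{(\log n)^\kappa}.
\]
\end{definition}

\begin{remark}[Variational formula]
The convex function $\varphi(x):=p^{-x}-px$ attains its minimum over $[0,1]$ at $\beta:=\min\{1,\log(1/\ell)/L\}$, and $\gamma=\varphi(\beta)$. Thus $\gamma\in(0,1)$ is decreasing in $p$. Moreover, $\beta<1$ iff $p<p_1$, and $\gamma>1/2$ iff $p<p_3$.
\end{remark}

\subsection{Results}

Below, \emph{periodic} means continuous on $\mathbb R$ with period $\ell$; constants are included. We write $\mathcal N$ for a standard normal variable independent of the graph process. \emph{Stable} convergence is convergence in distribution jointly with every random variable determined by the graph process. Relations between events hold up to null sets.

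\begin{theorem}[Number of isolated vertices]\label{T1}
Let $I$ be the almost sure limit of $F_0^\circ(n)$.
\begin{enumerate}
\item Almost surely $I<1$, and $I=0$ iff no isolated vertex ever appears. The law of $I$ is absolutely continuous on $(0,1)$.
\item If $p<p_3$, there is a random periodic function $W_0$, strictly positive on $\cE$ and zero on $\cE^c$, such that
\[
F_0(n)=nI-\big(W_0(\log n)+o(1)\big)\,c_n\qquad\text{almost surely.}
\]
For $p<p_1$, the function $W_0$ is almost surely non-constant. For $p\ge p_1$, it equals the constant $\frac{1-p}{p^2+p-1}W$, with $W$ from Theorem~\ref{T2}.
\item If $p\ge p_3$, then, stably,
\[
\frac{F_0(n)-nI}{\sqrt n}\Longrightarrow
\begin{cases}\sqrt{I(1-I)}\,\mathcal N-\frac{1-p}{p^2+p-1}W,&p=p_3,\\[1mm]
\sqrt{I(1-I)}\,\mathcal N,&p>p_3.\end{cases}
\]
On the event $\cE^c$, the second limit holds for every $p$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Vertices of fixed degree]\label{T2}
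For $q\in(0,1)$, almost surely $H_q(n)-F_0(n)=O(c_n)$. If $p\le p_3$, there are random periodic functions $W_1,W_2,\dots$ such that, almost surely,
\[
\frac{F_k(n)}{c_n}=W_k(\log n)+o(1)\quad(k\ge1),\qquad
\frac{H_q(n)-F_0(n)}{c_n}=\sum_{k\ge1}q^kW_k(\log n)+o(1).
\]
All $W_k$ are strictly positive on $\cE$ and vanish on $\cE^c$. For $p_1\le p\le p_3$, they are all equal to one random constant $W$.
\end{theorem}

\begin{theorem}[Persistence of leaves]\label{T3}
We have $\PP(\cE)=1$ iff $p<p_2$. Moreover, $\PP(\cE)>0$ for $p\le p_3$, whereas $\PP(\cE)=0$ for all $p$ sufficiently close to one.
\end{theorem}

\begin{remark}[Generating functions]
\citet{HP16} state their theorem for $\E[H_q(n)]/n$. Adding Theorems~\ref{T1} and~\ref{T2} gives the second-order term of $H_q(n)$ itself, for all $q\in[0,1)$ and all $p\in(p^*,1)$. For instance, if $p_1\le p<p_3$, then
\[
\frac{H_q(n)-nI}{c_n}\longrightarrow\Big(\frac q{1-q}-\frac{1-p}{p^2+p-1}\Big)W\qquad\text{almost surely.}
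\]
\end{remark}

\begin{remark}[Connections to branching processes]
Expected degree counts are governed by a linear fractional branching process in a random environment. For such processes, the distinction between weakly, intermediately and strongly supercritical regimes is known; see \citet{BB} and \citet{Boe}. It corresponds to our three values of $\kappa$, and the flat profile $W_k=W$ is a pathwise counterpart of the uniform conditional law in the latter paper. Our environment is lattice, so we prove the first-moment results that we need. For branching Brownian motion with absorption, a strong law with a correction $t^{-3/2}$ was proved by \citet{LS}. There, different families are independent, which is not the case here.
\end{remark}

\begin{remark}[What remains open]
For $p>p_3$, the counts $F_k(n)$, $k\ge1$, are too small to affect Theorem~\ref{T1}. We do not determine their order in this range, nor the exact set of $p$ with $\PP(\cE)>0$. By Theorem~\ref{T3}, a non-zero limit of $F_1(n)/c_n$ cannot exist for all $p$.
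\end{remark}

\section{Preparation}

We write $\Delta g(k):=g(k+1)-g(k)$, and $B_k$ denotes a binomial variable with parameters $k$ and $p$. Constants $C$ may change from line to line.

\subsection{Continuous time and a tagged vertex}

Following \citet{Jordan}, let every vertex be duplicated at rate one. Denote by $V_t$ the vertex set, by $(\cF_t)$ the filtration and by $\mathcal G$ the generator of this process. If $\tau_n$ is the time at which it reaches $n$ vertices, its state at time $\tau_n$ is $G_n$. Since $|V_t|$ is a Yule process, it has all moments, which justifies our uses of Dynkin's formula. Also, $e^{-t}|V_t|\to\mathcal Y\in(0,\infty)$ almost surely. With $a_t:=e^{\gamma t}(1+t)^{-\kappa}$, this gives
\begin{equation}\label{eq:time}
\tau_n=\log n-\log\mathcal Y+o(1),\qquad a_{\tau_n}\sim\mathcal Y^{-\gamma}c_n.
\end{equation}

For bounded $g:\mathbb N_0\to\mathbb R$, put $\br g_t:=\sum_{v\in V_t}g(D_v(t))$. Then $\mathcal G\br g=\br{\mathcal Ag}$, where
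\[
\mathcal Ag(k):=pk\,\Delta g(k)+\E[g(B_k)].
\]
The operator $\mathcal A-1$ generates a Yule process $Z$ of rate $p$ which is thinned, with retention probability $p$, at the jump times of a unit rate Poisson process $N$. Hence
\begin{equation}\label{eq:mean}
\E[\br g_{t+s}\mid\cF_t]=\br{T_sg}_t,\qquad T_sg(k):=e^s\E_k[g(Z_s)];
\end{equation}
see also \citet{Jordan} and \citet{HP21}.

\begin{remark}[Families]\label{rem:fam}
Fix a stopping time $t$. The \emph{family} of $v\in V_t$ consists of $v$ and all vertices descending from it by duplications after time $t$. There are no edges within a family. Edges between two families occur only if their founders are adjacent, and evolve only through duplications in these two families. So the degrees in the family of $v$ evolve like those in the family of the center of a star with $D_v(t)$ edges. By the same generator computation as above, the sum of $g(D_u(t+s))$ over the family has conditional mean $T_sg(D_v(t))$.
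\end{remark}

Define
\[
S_t:=pt-LN_t,\qquad J_t:=p\int_0^te^{-S_s}\,ds,\qquad A_t:=J_t+e^{-S_t},\qquad\sigma_q:=\frac q{1-q}.
\]
The process $A$ starts at $1$, is constant between the jumps of $N$ and increases at each jump. In particular, $A_t\ge\sup_{s\le t}e^{-S_s}$.

In the coordinate $x=1/(1-q)$, the generating function of Yule growth for a time $s$ acts as $x\mapsto1-e^{-ps}+e^{-ps}x$, and that of a thinning as $x\mapsto x/p$. Composition over $[0,t]$ gives $x\mapsto J_t+e^{-S_t}x$. We obtain the classical formula (cf.\ \citealp{BP})
\begin{equation}\label{eq:lf}
\E_k[q^{Z_t}\mid N]=\Big(1-\frac1{A_t+\sigma_qe^{-S_t}}\Big)^k,\qquad q\in[0,1).
\end{equation}
Expanding in $q$, we find for $j\ge1$
\begin{equation}\label{eq:point}
\PP_1(Z_t=j\mid N)=A_t^{-2}e^{-S_t}\big(1-e^{-S_t}/A_t\big)^{j-1}\le e^{-S_t}.
\end{equation}

Note that $e^t\E[e^{-xS_t}]=e^{\varphi(x)t}$. Let $\tP$ be the law under which $N$ has rate $p^{-\beta}$. For a function $X$ of $(N_s)_{s\le t}$, we then have $e^t\E[X]=e^{\gamma t}\tE[e^{\beta S_t}X]$. Set
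\[
f_q(k):=q^k1_{\{k\ge1\}},\qquad\Phi_k(x):=\frac d{dx}(1-1/x)^k=kx^{-2}(1-1/x)^{k-1}\quad(x\ge1).
\]
Subtracting from \eqref{eq:lf} its value at $q=0$ yields
\begin{equation}\label{eq:rep}
T_tf_q(k)=e^t\int_0^{\sigma_q}\E\big[e^{-S_t}\Phi_k(A_t+re^{-S_t})\big]dr
=e^{\gamma t}\int_0^{\sigma_q}\tE\big[e^{-(1-\beta)S_t}\Phi_k(A_t+re^{-S_t})\big]dr.
\end{equation}

\subsection{An auxiliary random walk}

In this subsection, $p\le p_1$. Then $N$ has rate $1/\ell$ under $\tP$, and $\xi_n:=S_{n\ell}/L=n-N_{n\ell}$ is a centered aperiodic random walk on $\mathbb Z$ with finite variance. Put $M_n:=-\min_{0\le i\le n}\xi_i$, so that $A_{n\ell}\ge p^{-M_n}$. For $x,z\in\mathbb N_0$, let
\[
P_n(x):=\tP(M_n\le x),\qquad P_n(x,z):=\tP(M_n\le x,\ x+\xi_n=z).
\]
We use two standard facts about such walks; see \citet{Kozlov}, \citet[Section~2]{AS} and \citet[Proposition~4.1]{CC}. First, uniformly in $n,x,z$,
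\begin{equation}\label{eq:rw}
P_n(x)\le\frac{C(1+x)}{(1+n)^{1/2}},\qquad P_n(x,z)\le\frac{C(1+x)(1+z)}{(1+n)^{3/2}}.
\end{equation}
Second, for fixed $x,z$, both $n^{1/2}P_n(x)$ and $n^{3/2}P_n(x,z)$ have limits in $(0,\infty)$. The truncation in the next proof is a familiar device for random environments; see e.g.\ \citet{GKV}.

\begin{lemma}[Exponential functionals]\label{l:rw}
Let $p\le p_1$.
\begin{enumerate}
\item Let $0\le\theta'<\theta$. Then $\tE[e^{-\theta'S_t}A_t^{-\theta}]$ is at most $C(1+t)^{-3/2}$ if $\theta'>0$, and at most $C(1+t)^{-1/2}$ if $\theta'=0$.
\item Fix integers $x\ge0$ and $y\ge-x$. Let either $\Omega_n=\{M_n\le x,\xi_n=y\}$ and $\alpha=3/2$, or $\Omega_n=\{M_n\le x\}$ and $\alpha=1/2$. Then $n^\alpha\tE[A_{n\ell};\Omega_n]$ is bounded, and $n^\alpha\tE[\Psi(A_{n\ell});\Omega_n]$ converges for each bounded Lipschitz function $\Psi$.
\end{enumerate}
\end{lemma}

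\begin{proof}
1. Let $n=\lfloor t/\ell\rfloor$. We have $A_t\ge p^{-M_n}$, and $S_t-S_{n\ell}$ is independent of the past with uniformly bounded exponential moments. So the expectation is at most $C\tE[p^{\theta'\xi_n+\theta M_n}]$. For $\theta'>0$, bound this by $C\sum_{x,z\ge0}p^{\theta'z+(\theta-\theta')x}P_n(x,z)$. For $\theta'=0$, bound it by $C\sum_xp^{\theta x}P_n(x)$. Now apply \eqref{eq:rw}.

2. Call the increments of $N$ on $((i-1)\ell,i\ell]$ the $i$th block. Then
\[
A_{n\ell}=p^{\xi_n}+\sum_{i=1}^n\zeta_ip^{\xi_i},\qquad\zeta_i:=p\int_{(i-1)\ell}^{i\ell}e^{S_{i\ell}-S_s}ds\le e^{p\ell}-1\le1,
\]
where $\zeta_i$ depends only on the $i$th block. The Markov property at time $i$ and \eqref{eq:rw} give
\[
\tE[p^{\xi_i};\Omega_n]\le C(1+i)^{-3/2}(1+n-i)^{-\alpha}.
\]
Summing over $i$ proves the first claim.

Now fix $m$. Delete from $A_{n\ell}$ the terms with $m<i\le n-m$ if $\alpha=3/2$. If $\alpha=1/2$, delete $p^{\xi_n}$ and all terms with $i>m$. By the last display, this changes $n^\alpha\tE[\Psi(A_{n\ell});\Omega_n]$ by at most $Cm^{-1/2}$, uniformly in $n>2m$. It remains to prove convergence for the truncated sum.

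Let $\alpha=3/2$. On $\Omega_n$, the truncated sum is a function of the first $m$ and the last $m$ blocks, because $\xi_i=y-(\xi_n-\xi_i)$. The joint law of these blocks does not depend on $n$. Either they already exclude $\Omega_n$, or the conditional probability of $\Omega_n$ given these blocks is
\[
P_{n-2m}\big(x+\xi_m,\;x+y-(\xi_n-\xi_{n-m})\big).
\]
After multiplication by $n^{3/2}$, this converges for fixed values of the blocks, and \eqref{eq:rw} provides an integrable bound. For $\alpha=1/2$, condition on the first $m$ blocks and use $P_{n-m}(x+\xi_m)$ in the same way.
\end{proof}

\subsection{First moments}

We will measure decay in the degree by the exponent
\[
b:=0\ \text{ if }p\le0.71,\qquad b:=2\ \text{ if }p>0.71.
\]

\begin{proposition}[Asymptotics of the mean]\label{P:mean}
Let $q\in(0,1)$.
\begin{enumerate}
\item There is $d>b$ such that $|\Delta^iT_tf_q(k)|\le Ca_tk^{-i-d}$ for $i\in\{0,2\}$, $k\ge1$ and $t\ge0$.
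\item There are periodic functions $t\mapsto h_t^q(k)$ with $T_tf_q(k)/a_t-h_t^q(k)\to0$ as $t\to\infty$. They satisfy $T_sh_t^q=e^{\gamma s}h_{t+s}^q$ and $h_0^q(1)>0$.
\item For $p\ge p_1$, we have $h_t^q=\sigma_qh$ with $h$ independent of $t$ and $q$. For $p>p_1$, we also have $f_q\le Ch$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. With $y=1/x$, the second difference of $\Phi_k(x)$ in $k$ is $y^3(1-y)^{k-1}((k+2)y-2)$. Since $(1-y)^{k-1}\le e^{1-ky}$, for every $d\ge0$ and $i\in\{0,2\}$ we get
\[
|\Delta^i\Phi_k(x)|\le Ck^{-i-d}x^{d-1}.
\]
In \eqref{eq:rep}, the argument of $\Phi_k$ lies in $[A_t,(1+\sigma_q)A_t]$. So it suffices to show
\[
\tE\big[e^{-(1-\beta)S_t}A_t^{d-1}\big]\le C(1+t)^{-\kappa}.
\]
For $p\le0.71$, take $d=\beta/2$. The bound follows from Lemma~\ref{l:rw}.1 if $p\le p_1$, and from $A_t\ge1$ if $p>p_1$. For $p>0.71$, we have $1-p<p^3$, which means $\varphi(2)<\varphi(1)$. Choose $d>2$ with $\varphi(d)<\varphi(1)$. Then $\tE[e^{-(d-1)S_s}]=e^{(\varphi(d)-\varphi(1))s}$ decays exponentially, and Minkowski's inequality bounds $\tE[A_t^{d-1}]$ uniformly in $t$.

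2.\ and 3. We treat the three regimes in turn.

\emph{Case $p>p_1$.} Under $\tP$, the process $S$ has drift $p-L/p>0$. Hence $e^{-S_t}\to0$ and $A_t\uparrow A_\infty<\infty$. By \eqref{eq:rep}, $T_tf_q/a_t\to\sigma_qh$ with $h(k):=\tE[\Phi_k(A_\infty)]$. For $k\ge1$, we have $h(k)\ge q^{k-1}\tE[A_\infty^{-2};A_\infty\ge1/(1-q)]$. The last expectation is positive because $A_\infty\ge e^{-S_1}$.

\emph{Case $p=p_1$.} For fixed $k$, $|\Phi_k'(x)|\le Cx^{-2}$. By Lemma~\ref{l:rw}.1, omitting $re^{-S_t}$ changes the last expectation in \eqref{eq:rep} by $O(t^{-3/2})$. Next, $\Phi_k(x)$ is a linear combination of powers $x^{-j}$ with $j\ge2$. Each $n^{1/2}\tE[A_{n\ell}^{-j};M_n=x]$ converges by Lemma~\ref{l:rw}.2 and is at most $C(1+x)p^{jx}$. Summing over $x$ and using the monotonicity of $A$, we see that $t^{1/2}\tE[A_t^{-j}]$ converges as $t\to\infty$. Thus $T_tf_q/a_t\to\sigma_qh$ for some $h$.

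\emph{Case $p<p_1$.} At $t=n\ell$, the last expectation in \eqref{eq:rep} equals
\[
\sum_{x\ge0}\sum_{y\ge-x}p^{(1-\beta)y}\,\tE\big[\Phi_k(A_{n\ell}+rp^y);M_n=x,\ \xi_n=y\big].
\]
After multiplication by $n^{3/2}$, each term converges by Lemma~\ref{l:rw}.2. It is bounded, uniformly in $n$ and $r$, by the summable quantity $Ckp^{(1-\beta)y+2x}(1+x)(1+x+y)$. Hence $h_0^q:=\lim_nT_{n\ell}f_q/a_{n\ell}$ exists.

In the last two cases, $h_0^q(1)>0$ follows by restricting the expectation to $\Omega_n$ with $x=y=0$. Indeed, this event has probability of order $n^{-\kappa}$, the conditional mean of $A_{n\ell}$ given $\Omega_n$ is bounded, and Jensen's inequality applies to $\Phi_1(x)=x^{-2}$.

Finally, in all cases the convergence $T_{n\ell}f_q/a_{n\ell}\to h_0^q$ is bounded, by 1. As $Z$ does not explode, we get for each $k$, locally uniformly in $s\ge0$,
\[
T_{n\ell+s}f_q(k)/a_{n\ell+s}\longrightarrow e^{-\gamma s}T_sh_0^q(k)=:h_s^q(k).
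\]
This limit is continuous in $s$, and its left-hand side shows that it has period $\ell$.
\end{proof}

Dividing \eqref{eq:rep} by $q$ and letting $q\downarrow0$ also shows that, for all $p>p_1$, the expected number of leaves at time $t$ is of order $e^{\gamma t}$. This should be compared with Theorem~\ref{T3}.

The value $q=\bar p$ is of special interest, since $\br{f_{\bar p}}_t$ is the rate at which non-isolated vertices produce isolated copies.

\begin{proposition}[The mean oscillates]\label{P:osc}
If $p<p_1$, then $t\mapsto h_t^{\bar p}(1)$ is not constant.
\end{proposition}

\begin{proof}
Write $h_t=h_t^{\bar p}$ and $\sigma=\sigma_{\bar p}=1/p-1$, and suppose that $h_t(1)$ is constant. The backward equation $\partial_th_t(k)=\mathcal Ah_t(k)-\gamma h_t(k)$ can be solved for $h_t(k+1)$. By induction, $h_t=h_0$ for all $t$.

\emph{Step 1: Fourier coefficients.} The process $K_t:=e^{S_t}J_t$ follows $\dot K=p(1+K)$ and is multiplied by $p$ at the jumps of $N$. Put $X_{t,r}:=(A_t+re^{-S_t})^{-1}=e^{S_t}/(1+r+K_t)$. Define measures on $[0,1]$ and on $[0,\infty)$ by
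\[
\mu_t(g):=\frac{e^t}{a_t}\int_0^\sigma\E\big[e^{-S_t}X_{t,r}^2\,g(X_{t,r})\big]dr,\qquad
\nu_t(g):=\frac{e^t}{a_t}\E\big[e^{S_t}g(K_t)\big].
\]
By \eqref{eq:rep}, $\int(1-x)^{k-1}\mu_t(dx)\to h_0(k)/k$ for all $k\ge1$. So $\mu_t$ converges weakly. The limit has mass $h_0(1)>0$, and it has no atom at $0$ because $h_0$ is bounded. Thus $\int x^{i\omega}\mu_t(dx)$ converges for each real $\omega$. For $\omega\in(2\pi/L)\mathbb Z$ we have $e^{i\omega S_t}=e^{i\omega pt}$, and therefore
\[
\nu_t(g_\omega)=e^{-i\omega pt}\int x^{i\omega}\mu_t(dx),\qquad g_\omega(x):=\int_0^\sigma(1+r+x)^{-2-i\omega}dr.
\]
Fix $\theta\in(1+\beta,2)$. By Lemma~\ref{l:rw}.1,
\[
\int(1+x)^{-\theta}\nu_t(dx)=(1+t)^{3/2}\,\tE\big[e^{-(\theta-1-\beta)S_t}A_t^{-\theta}\big]\le C.
\]
Hence the averages $t^{-1}\int_0^t\nu_s\,ds$ have a vague limit point $\Pi$ as $t\to\infty$. Since $g_\omega(x)=O(x^{-2})$ and $\theta<2$, it satisfies
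\begin{equation}\label{eq:four}
\Pi(g_0)=h_0(1)>0,\qquad\Pi(g_\omega)=0\quad\text{for }\omega\in(2\pi/L)\mathbb Z\setminus\{0\}.
\end{equation}

\emph{Step 2: Analyticity.} Let $Q(x):=\Pi([0,x])$ for $x\ge0$, so that $Q(x)\le C(1+x)^\theta$, and let $Q(x):=0$ for $x<0$. For $g\in C_c^1([0,\infty))$,
\[
\frac d{dt}\nu_t(g)=\int\Big(p(1+x)g'(x)+\big(p-a_t'/a_t\big)g(x)+pg(px)\Big)\nu_t(dx).
\]
Average over $t$, use $a_t'/a_t\to\gamma$, and take $g(x)=\int_x^\infty\phi$ with $\phi\in C_c((0,\infty))$. This gives
\begin{equation}\label{eq:Q}
p(1+x)Q'(x)=(p-\gamma)Q(x)+pQ(x/p),\qquad x>0,
\end{equation}
in the sense of distributions, and by iteration $Q$ is smooth on $(0,\infty)$. Put $m_n:=\sup_{x>0}x^n(1+x)^{-\theta}|Q^{(n)}(x)|$. Differentiating \eqref{eq:Q} $n$ times yields $m_{n+1}\le(n+C)m_n$. So $Q$ is real analytic on $(0,\infty)$, and its Taylor series at $x$ is bounded by $C(1+x)^\theta$ on the complex disc $|z-x|\le x/2$. By Cauchy's estimate, $|Q'(z)|\le Cx^{\theta-1}$ for $x\ge1$ and $|z-x|\le x/4$.

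\emph{Step 3: Contradiction.} By Fubini's theorem, $\Pi(g_\omega)=\int_0^\infty z^{-2-i\omega}[Q(z-1)-Q(z-1/p)]\,dz$. Up to normalization, these numbers are the Fourier coefficients of the function $u\mapsto e^{-u}\Sigma(e^u)$ of period $L$, where
\[
\Sigma(z):=\sum_{n\in\mathbb Z}p^n\big[Q(p^{-n}z-1)-Q(p^{-n}z-1/p)\big].
\]
By \eqref{eq:four}, $\Sigma(z)$ is almost everywhere a constant multiple of $z$.

Consider $z$ near $1$. The terms with $n<0$ vanish. Those with $n\ge2$ are holomorphic on a common neighborhood of $1$ and are $O(p^{n(2-\theta)})$ there, by Step~2. So their sum is analytic, and so is $pQ(z/p-1)$. What remains of $\Sigma$ is $Q(x)-pQ(x/p)$ with $x=z-1$. This function therefore agrees almost everywhere near $x=0$ with an analytic function. It vanishes for $x<0$, hence for small $x>0$, and hence, by Step~2, for all $x>0$.

It follows that $Q(0+)=0$, and \eqref{eq:Q} becomes $p(1+x)Q'=(1+p-\gamma)Q$. Thus $Q=0$, which contradicts $\Pi(g_0)>0$.
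\end{proof}

\subsection{Weighted stars and second moments}

In this subsection, $p\le p_3$. One duplication can change the degrees of many vertices of small degree at once. To control this, let
\[
\chi(k):=\frac1k\ \text{ if }b=0,\qquad\chi(k):=\frac1{(k+1)(k+2)(k+3)}\ \text{ if }b=2.
\]
In both cases $\chi(k)$ is of order $k^{-b-1}$. Write $u\sim v$ for adjacency, and put
\begin{equation}\label{eq:Y}
Y_v:=\sum_{u\sim v}\chi(D_u),\qquad\varrho_k:=\frac{\chi(k+1)}{\chi(k)},\qquad\Theta_k:=\frac{\E[\chi(1+B_{k-1})]}{\chi(k)}.
\end{equation}
Finally, let $\psi(k):=k^{-b}$ for $k\ge1$ and $\psi(0):=0$.

\begin{proposition}[Weighted $2$-stars]\label{P:star}
There is $\lambda\in(0,\gamma)$ such that $\E\big[\br\psi_t+\sum_{v\in V_t}Y_v^2\big]\le Ce^{2\lambda t}$.
\end{proposition}

\begin{proof}
If $b=0$, then $\E\br\psi_t\le n_0e^t$ and $1<2\gamma$. If $b=2$, then $\psi(z_1+\dots+z_k)\le\sum_i\psi(z_i)$ and \eqref{eq:point} give $T_t\psi(k)\le Cke^t\E[e^{-S_t}]=Cke^{\gamma t}$. This takes care of $\br\psi_t$.

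A $2$-star is a triple $(v,u,w)$ with $u\sim v$, $w\sim v$ and $u\ne w$. Give it the weight $\chi(D_u)\chi(D_w)$, and let $\Xi$ be the total weight of all $2$-stars. Then $\sum_vY_v^2\le\Xi+C\br\psi$. By Gronwall's inequality, it suffices to prove
\begin{equation}\label{eq:drift}
\mathcal G\Xi\le\Lambda\,\Xi+C\br\psi\qquad\text{for some }\Lambda<2\gamma.
\end{equation}

Consider a $2$-star with $D_u=k$ and $D_w=l$, where $u$ and $w$ have $c$ common neighbors. After division by $\chi(k)\chi(l)$, it contributes to $\mathcal G\Xi$ in three ways.
\begin{enumerate}
\item[1)] Its weight changes. The two degrees increase at rates $pk$ and $pl$, and they do so simultaneously at rate $p^2c$. This contributes
\[
-pk(1-\varrho_k)-pl(1-\varrho_l)+p^2c(1-\varrho_k)(1-\varrho_l).
\]
\item[2)] Its center is copied with both edges. The new $2$-star contributes $p^2\varrho_k\varrho_l$.
\item[3)] One of $u,w$ is copied with its edge to $v$. Since $\chi$ is decreasing and the degree of the other end cannot decrease, the new $2$-stars contribute at most $p\Theta_k+p\Theta_l$.
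\end{enumerate}
Every other new $2$-star has a vertex and its own copy as ends. These contribute at most $2\chi(1)\sum_{u:D_u\ge1}D_u\chi(D_u)\le C\br\psi$ in total. Using $c\le\sqrt{kl}$ and $xy\le(x^2+y^2)/2$, the sum of 1)--3) is at most $(\Lambda_k+\Lambda_l)/2$, where
\[
\Lambda_k:=2p\Theta_k-2pk(1-\varrho_k)+p^2\big(\varrho_k^2+k(1-\varrho_k)^2\big).
\]
It remains to check that $\Lambda:=\sup_k\Lambda_k<2\gamma$.

\emph{Case $p\le0.71$.} Here $\Theta_k=(1-\bar p^k)/p$, and
\[
\Lambda_k=2(1-\bar p^k)-(1-\bar p^2)\frac k{k+1}.
\]
Thus $\Lambda_1=p+p^2/2<1$ and $\Lambda_2\le4/3$. For $k\ge3$, we get $\Lambda_k\le\frac54+\frac34\bar p^2<1.391$, because $\bar p<0.433$. On the other hand, $2\gamma\ge2(1/0.71-0.71)>1.396$.

\emph{Case $0.71<p\le p_3$.} Here $\chi(k)=\frac12\int_0^1x^2(1-x)^kdx$, so that
\[
\E[\chi(1+B_{k-1})]=\frac12\int_0^1x^2(1-x)\big((1-x)+\bar px\big)^{k-1}dx.
\]
Expanding the power, we obtain
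\[
\Theta_k=\sum_{j\ge0}\binom{j+2}2\Big(1-\frac jk\Big)^+\bar p^{\,j},\qquad
\frac{\Lambda_k}p=2\Theta_k-\frac{6k}{k+4}+p\,\frac{(k+1)^2+9k}{(k+4)^2}.
\]
For $k\ge4$, we use
\[
\frac k{k+4}\ge\frac34-\frac1k,\qquad\frac{(k+1)^2+9k}{(k+4)^2}\le\frac{13}{12},
\]
which amount to $(k-4)^2\ge0$ and $(k-14)^2\ge0$. The resulting upper bound for $\Lambda_k/p$ is a convex function of $1/k\in[0,1/4]$, so it is largest at an endpoint. Hence $\Lambda/p$ is at most the maximum of the following five functions, whose values are rounded up.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c}
&\text{function of }p&p=0.71&p=0.781\\\hline
k=1&\frac45+\frac{13}{25}p&1.17&1.21\\
k=2&3\bar p+\frac34p&1.41&1.25\\
k=3&-\frac47+4\bar p+4\bar p^2+\frac{43}{49}p&1.55&1.19\\
1/k=1/4&-1+\frac92\bar p+6\bar p^2+5\bar p^3+\frac{13}{12}p&1.71&1.18\\
1/k=0&2p^{-3}-\frac92+\frac{13}{12}p&1.86&0.55
\end{array}
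\]
The convex function $2\gamma/p=2p^{-2}-2$ lies above its tangent $\frac{14}9-\frac{256}{27}(p-\frac34)$. This tangent exceeds $1.93$ at $p=0.71$ and $1.26$ at $p=0.781$. All five functions are convex, so they lie strictly below the tangent on $[0.71,0.781]$. Since $p_3<0.781$, this proves \eqref{eq:drift}.
\end{proof}

For $g$ with $g(0)=0$, define
\[
\|g\|:=\sup_{k\ge1}\big(k^b|g(k)|+k^{b+1}|\Delta g(k)|\big),\qquad\eta_{t,s}(g):=\br g_{t+s}-\br{T_sg}_t.
\]
We write $\|\cdot\|_2$ for the norm of $\mathcal L^2(\PP)$.

\begin{lemma}[Martingale estimates]\label{l:var}
For $t\ge0$, $s\in[0,1]$ and $q\in(0,1)$,
\[
\|\eta_{t,s}(g)\|_2\le C\|g\|e^{\lambda t},\qquad\Big\|\sup_{s\le1}|\eta_{t,s}(f_q)|\Big\|_2\le Ce^{\lambda t}.
\]
\end{lemma}

\begin{proof}
We first show that $\|T_sg\|\le C\|g\|$ for $s\le1$. A binomial variable $X$ with parameters $k$ and $\pi$ satisfies
\begin{equation}\label{eq:bin}
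\E\Big[\frac1{(X+1)\cdots(X+m)}\Big]\le\frac{\pi^{-m}}{(k+1)\cdots(k+m)}.
\end{equation}
Given $N$ and $Z_0=k$, the variable $Z_s$ dominates such an $X$ with $\pi=p^{N_1}$. Hence $\E_k[(1+Z_s)^{-m}]\le Ck^{-m}$ for $m=b,b+1$. The first of these bounds gives $|T_sg(k)|\le C\|g\|k^{-b}$. One more initial individual contributes $Z_s'$ descendants, where $Z_s'$ is conditionally independent of $Z_s$ given $N$ and has conditional mean at most $e$. Since
\[
|g(Z_s+Z_s')-g(Z_s)|\le C\|g\|Z_s'(1+Z_s)^{-b-1},
\]
we also get $|\Delta T_sg(k)|\le C\|g\|k^{-b-1}$.

When $v$ produces the copy $v'$, the sum $\br g$ changes by $g(D_{v'})+\sum_{u\sim v'}\Delta g(D_u)$, with $D_u$ taken before the jump. The square of this change is at most $C\|g\|^2(\psi(D_{v'})+Y_v^2)$. By \eqref{eq:bin}, $\E[\psi(B_k)]\le C\psi(k)$. So squared jumps accumulate at a rate of at most
\begin{equation}\label{eq:qv}
C\|g\|^2\Big(\br\psi+\sum_vY_v^2\Big).
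\end{equation}
By \eqref{eq:mean}, $r\mapsto\br{T_{s-r}g}_{t+r}$ is a martingale on $[0,s]$ with total increment $\eta_{t,s}(g)$. It has finite variation, so its quadratic variation is the sum of its squared jumps. The first claim now follows from \eqref{eq:qv}, applied to $T_{s-r}g$, and Proposition~\ref{P:star}.

For the second claim, Dynkin's formula for the graph and for $Z$ shows that
\[
s\mapsto\eta_{t,s}(f_q)-\int_0^s\eta_{t,r}(\mathcal Af_q)\,dr
\]
is a martingale with the same jumps as $\br{f_q}_{t+s}$. We bound its supremum by Doob's inequality and \eqref{eq:qv}. The integral is bounded by the first claim, because $\mathcal Af_q$ vanishes at $0$ and decays exponentially.
\end{proof}

\section{Proof of Theorems~\ref{T2} and~\ref{T3}}

\subsection{A strong law in continuous time}

Let $\mathcal P$ be the class of functions which are the sum of a periodic function and a function tending to zero at infinity. For $x\in\mathcal P$, the quantity $\limsup_{t\to\infty}|x(t)|$ equals the supremum norm of the periodic part. Consequently,
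\begin{equation}\label{eq:closed}
x_m\in\mathcal P,\quad\lim_{m\to\infty}\limsup_{t\to\infty}|x(t)-x_m(t)|=0\qquad\Longrightarrow\qquad x\in\mathcal P,
\end{equation}
and in this situation the periodic parts converge uniformly.

Comparing a population with its conditional expectation is the classical route to strong laws \citep{AH}. For duplication graphs, a backward martingale is also used by \citet{Dey}. The expansion \eqref{eq:exp} below makes this comparison uniform in the terminal time.

\begin{proposition}[Strong law]\label{P:slln}
Let $p\le p_3$ and $q\in(0,1)$. Almost surely, $t\mapsto\br{f_q}_t/a_t$ belongs to $\mathcal P$, and its supremum is in $\mathcal L^2$. Its periodic part $\tW^q$ satisfies $\E[\tW^q(s)]=\br{h_s^q}_0$. For $p\ge p_1$, we have $\tW^q=\sigma_q\tW$, where $\tW:=\lim_me^{-\gamma m}\br h_m$.
\end{proposition}

\begin{proof}
Write $f=f_q$ and $e_j(k):=(j+1-k)^+1_{\{k\ge1\}}$. Then $\|e_j\|\le2j^{b+1}$. By Proposition~\ref{P:mean}.1 and two summations,
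\begin{equation}\label{eq:exp}
T_sf=\sum_{j\ge1}\big(\Delta^2T_sf(j)\big)\,e_j,
\end{equation}
and the series converges uniformly. Hence, simultaneously for all $s\ge0$,
\[
|\eta_{i,1}(T_sf)|\le Ca_sU_i,\qquad U_i:=\sup_{r\le1}|\eta_{i,r}(f)|+\sum_{j\ge1}j^{-2-d}|\eta_{i,1}(e_j)|.
\]
Since $d>b$, Lemma~\ref{l:var} gives $\|U_i\|_2\le Ce^{\lambda i}$.

For an integer $m\le t$ and $n=\lfloor t\rfloor$, we have the telescoping identity
\[
\br f_t-\br{T_{t-m}f}_m=\sum_{i=m}^{n-1}\eta_{i,1}(T_{t-i-1}f)+\eta_{n,t-n}(f).
\]
Now $a_{t-i-1}/a_t\le(i+2)^{3/2}e^{-\gamma i}$ and $1/a_t\le(n+2)^{3/2}e^{-\gamma n}$. Therefore
\[
\sup_{t\ge m}\frac{|\br f_t-\br{T_{t-m}f}_m|}{a_t}\le C\sum_{i\ge m}(i+2)^{3/2}e^{-\gamma i}U_i.
\]
As $\lambda<\gamma$, the right-hand side is in $\mathcal L^2$ and tends to zero almost surely as $m\to\infty$. By Proposition~\ref{P:mean}.2, the function $t\mapsto\br{T_{t-m}f}_m/a_t$ is in $\mathcal P$, with periodic part $e^{-\gamma m}\br{h_{t-m}^q}_m$. So \eqref{eq:closed} proves the first and the last claim. Taking $m=0$ gives the $\mathcal L^2$ bound, and dominated convergence along $s+\ell\mathbb N$ gives the expectation.
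\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

If $p>p_1$, then $e^{-\gamma t}\br h_t$ is a non-negative martingale and $f_q\le Ch$. If $p\le p_1$, Proposition~\ref{P:slln} applies. In both cases $\br{f_q}_t=O(a_t)$ almost surely, and \eqref{eq:time} gives the first claim.

Now let $p\le p_3$, and write $\widetilde F_k(t):=\br{1_{\{k\}}}_t$. For $q\le1/2$,
\[
0\le q^{-k}\Big(\br{f_q}_t-\sum_{1\le j<k}q^j\widetilde F_j(t)\Big)-\widetilde F_k(t)\le2^{k+1}q\,\br{f_{1/2}}_t.
\]
Let $q\downarrow0$ along a sequence. By \eqref{eq:closed} and induction on $k$, the function $\widetilde F_k(t)/a_t$ is in $\mathcal P$; call its periodic part $\tW_k$. The tail of the series $\sum_kq^k\widetilde F_k(t)/a_t$ is uniformly small, by comparison with $\br{f_{q'}}_t/a_t$ for some $q'\in(q,1)$. Hence $\tW^q=\sum_kq^k\tW_k$. For $p\ge p_1$, comparing coefficients gives $\tW_k=\tW$ for all $k$. By \eqref{eq:time}, the asserted asymptotics hold with
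\begin{equation}\label{eq:Wk}
W_k(s):=\mathcal Y^{-\gamma}\,\tW_k(s-\log\mathcal Y).
\end{equation}

It remains to prove positivity. For $i,j\ge1$ and $s\in(0,1]$,
\[
\widetilde F_j(t+s)\ge\PP_i(Z_s=j)\,\widetilde F_i(t)+\eta_{t,s}(1_{\{j\}}).
\]
Divide by $a_t$ and let $t\to\infty$ along $u+\ell\mathbb N$. By Lemma~\ref{l:var},
\[
e^{\gamma s}\tW_j(u+s)\ge\PP_i(Z_s=j)\,\tW_i(u).
\]
By continuity, this holds almost surely for all $u$ and $s$ at once. Since $\PP_i(Z_s=j)>0$ and $\ell<1$, either all $\tW_k$ vanish or all are strictly positive. The second alternative is the event
\[
\cE':=\Big\{\limsup_{t\to\infty}\widetilde F_1(t)/a_t>0\Big\}\subseteq\cE.
\]

Start the process from a single edge. Then $\E[\tW^q(0)]=2h_0^q(1)>0$, so $\cE'$ has some probability $2\delta>0$. By symmetry, the leaves in the family of one given endpoint alone produce a positive upper limit with probability at least $\delta$. For a general initial graph, Remark~\ref{rem:fam} therefore gives
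\begin{equation}\label{eq:delta}
\PP(\cE'\mid\cF_{\tau_n})\ge\delta\qquad\text{on }\{F_1(n)\ge1\}.
\end{equation}
By L\'evy's zero-one law, $\cE\subseteq\cE'$.\qed

\subsection{Proof of Theorem~\ref{T3}}

Put $R_n:=\sum_{k\ge1}\bar p^kF_k(n)$. Given $G_n$, the next vertex is an isolated copy of a non-isolated vertex with probability $R_n/n$. It is a leaf with probability $\sum_kkp\bar p^{k-1}F_k(n)/n\ge R_n/n$. By the conditional Borel--Cantelli lemma,
\begin{equation}\label{eq:BC}
\sum_nR_n/n<\infty\qquad\text{on }\cE^c.
\end{equation}

\emph{Almost sure persistence for $p<p_2$.} Let $v$ have degree $k\ge1$ at some fixed time. The genealogy of its family is a random recursive tree. By \citet{Pittel}, the height of such a tree with $m$ vertices is $(e+o(1))m'$ in probability, where $m'=\log m$. So after a time $t$ the height is $(e+o(1))t$ in probability. Given the genealogy, a member of generation $j$ has expected degree $ke^{pt}p^j$ at that time. Since $p<eL$, a member of the highest generation is isolated with probability tending to one.

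Thus, almost surely, non-isolated vertices produce isolated copies at arbitrarily late times. By the conditional Borel--Cantelli lemma, $\sum_nR_n/n=\infty$, and \eqref{eq:BC} gives $\PP(\cE)=1$.

\emph{Possible extinction for $p\ge p_2$.} We may discard the isolated vertices of the initial graph. Here $1/L>2$, so $g(k):=(k+2)^{-1/L}\sqrt{\log(k+2)}$ is decreasing. Taylor's formula and Hoeffding's inequality for $B_k$ give, with $y=\log k$,
\[
\mathcal Ag(k)=k^{-1/L}\Big(e\sqrt{y-L}-\frac pL\Big(\sqrt y-\frac L{2\sqrt y}\Big)+O\big(\sqrt y/k\big)\Big).
\]
We have $p/L\ge e$ and $\sqrt{y-L}\le\sqrt y-\frac12Ly^{-1/2}-\frac18L^2y^{-3/2}$. Hence there is $k_0\ge1$ with $\mathcal Ag(k)\le0$ for all $k>k_0$.

With positive probability, the process reaches the graph in which each initial vertex is replaced by $m$ exact copies. For large $m$, this graph has all degrees above $k_0$ and satisfies $\br g\le n_0mg(m)<g(k_0)$. From there on, $\br g_t$ stopped when a degree at most $k_0$ first appears is a non-negative supermartingale. By the maximal inequality, with positive probability it never reaches $g(k_0)$. So $\PP(\cE)<1$.

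\emph{Possible persistence for $p\le p_3$.} A leaf appears in the first step with positive probability, and \eqref{eq:delta} applies.

\emph{Extinction for $p$ close to one.} We use the notation \eqref{eq:Y} with the new weight $\chi(k):=1/(k(k+1)\cdots(k+23))$. Then $\varrho_k=k/(k+24)\ge1/25$ and $(k-1)(1-\varrho_k)=25\varrho_k-1$. By \eqref{eq:bin}, $\Theta_k\le p^{-24}$. For a non-isolated $v$, let $\rho_v\in[1/25,1]$ be the average of $\varrho_{D_u}$ over $u\sim v$ with weights $\chi(D_u)$.

Duplications of vertices other than $v$ give $Y_v$ the drift
\[
\sum_{u\sim v}\chi(D_u)\big(p\Theta_{D_u}-p(D_u-1)(1-\varrho_{D_u})\big)\le(p^{-23}+p-25p\rho_v)Y_v.
\]
After a duplication of $v$, the new values at $v$ and at its copy have means $(\bar p+p\rho_v)Y_v$ and $p\rho_vY_v$. By concavity of the square root,
\[
\mathcal G\sum_v\sqrt{Y_v}\le\sum_{v:D_v\ge1}\sqrt{Y_v}\,\Big(\frac{p^{-23}+p-25p\rho_v}2+\sqrt{\bar p+p\rho_v}+\sqrt{p\rho_v}-1\Big).
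\]
As $p\uparrow1$, the bracket tends to $2\sqrt{\rho_v}-\frac{25}2\rho_v\le-\frac1{10}$, uniformly in $\rho_v\in[1/25,1]$. So for $p$ close to one, $e^{t/20}\sum_v\sqrt{Y_v}$ is a non-negative supermartingale, and $\sum_v\sqrt{Y_v}\to0$ almost surely. This sum is at least $\sqrt{\chi(1)}$ whenever a leaf is present. Hence $\PP(\cE)=0$.\qed

\section{Proof of Theorem~\ref{T1}}

Let $\varepsilon_m:=F_0(m+1)-F_0(m)$. Given the past, this is a Bernoulli variable with mean $\pi_m:=F_0^\circ(m)+R_m/m$, and
\[
F_0^\circ(m+1)-F_0^\circ(m)=\frac{R_m}{m(m+1)}+\frac{\varepsilon_m-\pi_m}{m+1}.
\]
As observed by \citet{HP16}, $F_0^\circ$ is thus a bounded submartingale, so $I$ exists. Summing over $m\ge n$, we get
\begin{equation}\label{eq:dec}
nI-F_0(n)=\mathcal D_n+\mathcal M_n,\qquad
\mathcal D_n:=n\sum_{m\ge n}\frac{R_m}{m(m+1)},\quad
\mathcal M_n:=n\sum_{m\ge n}\frac{\varepsilon_m-\pi_m}{m+1}.
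\end{equation}

\subsection{The limit}

Under $\PP$, the process $S$ has drift $p-L>0$. By \eqref{eq:lf}, $\PP_k(Z_s>0)\ge\delta:=\E[1/A_\infty]>0$ for all $k\ge1$ and $s\ge0$. Take a non-isolated vertex at time $t$, and let $X_s$ be the number of non-isolated members of its family at time $t+s$. Given $\cF_t$, its mean is at least $\delta e^s$ by Remark~\ref{rem:fam}. Its second moment is at most $2e^{2s}$, as the family size is a Yule process. By the Paley--Zygmund inequality, $X_s\ge\delta e^s/2$ with conditional probability at least $\delta^2/8$. Letting $s\to\infty$ gives $\PP(I<1\mid\cF_t)\ge\delta^2/8$ for all $t$. By L\'evy's zero-one law, $I<1$ almost surely.

Suppose that an isolated vertex is first present at time $\tau<\infty$, and fix one such vertex. Its family is a Yule process independent of the rest of the graph. Multiply by $e^{-t}$ the size of this family, the number of other isolated vertices and the number of non-isolated vertices, and call the limits $X$, $\mathcal Y_0$ and $\mathcal Y_+$. Then
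\[
I=\frac{X+\mathcal Y_0}{X+\mathcal Y_0+\mathcal Y_+},\qquad\mathcal Y_+>0.
\]
Given $(\tau,\mathcal Y_0,\mathcal Y_+)$, the variable $X$ is exponential with mean $e^{-\tau}$. So $I$ is positive and has a conditional density. This proves Theorem~\ref{T1}.1.

\subsection{The second-order term}

By Theorem~\ref{T2} with $q=\bar p$, almost surely $R_m=O(c_m)$. Since $\gamma<1$, this gives $\pi_m\to I$ and $\mathcal D_n=O(c_n)$. For $p\le p_3$, substitute $m=ne^u$ in $\mathcal D_n$. Theorem~\ref{T2}, uniform continuity and dominated convergence yield
\begin{equation}\label{eq:W0}
\frac{\mathcal D_n}{c_n}=W_0(\log n)+o(1),\qquad W_0(s):=\int_0^\infty e^{-(1-\gamma)u}\sum_{k\ge1}\bar p^kW_k(s+u)\,du.
\end{equation}
This function is periodic, strictly positive on $\cE$ and zero on $\cE^c$. For $p\ge p_1$, it equals $\frac{\bar p}{p(1-\gamma)}W=\frac{1-p}{p^2+p-1}W$. For every $p$, \eqref{eq:BC} shows that $\mathcal D_n\le\sum_{m\ge n}R_m/m\to0$ on $\cE^c$.

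By Azuma's inequality, $\PP(|\mathcal M_n|>x)\le2e^{-x^2/(2n)}$. So $\mathcal M_n=O(\sqrt{n\log n})$ almost surely, which is $o(c_n)$ if $p<p_3$. This proves Theorem~\ref{T1}.2, except for the non-constancy of $W_0$.

For Theorem~\ref{T1}.3, note that $c_n=\sqrt n$ if $p=p_3$, and $c_n=o(\sqrt n)$ if $p>p_3$. By \eqref{eq:dec}, it suffices to show that $\mathcal M_n/\sqrt n\Rightarrow\sqrt{I(1-I)}\,\mathcal N$ stably for every $p$. This is a central limit theorem for martingale tails as in \citet{Heyde}, and we include the short argument.

Fix $\theta\in\mathbb R$. Let $\phi_{n,m}$ be the conditional expectation of $\exp\big(i\theta\sqrt n(\varepsilon_m-\pi_m)/(m+1)\big)$ given $\cF_{\tau_m}$. For large $n$ and $m\ge n$,
\[
\log\phi_{n,m}=-\frac{\theta^2n\,\pi_m(1-\pi_m)}{2(m+1)^2}+O(n^{3/2}m^{-3}),
\]
with a deterministic error bound. Hence $\phi_n:=\prod_{m\ge n}\phi_{n,m}$ tends to $\phi:=e^{-\theta^2I(1-I)/2}$ almost surely, and all partial products are bounded away from zero. Thus $e^{i\theta\mathcal M_n/\sqrt n}/\phi_n$ is the limit of a bounded martingale and has conditional mean one given $\cF_{\tau_n}$. It follows that
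\[
\E\big[Xe^{i\theta\mathcal M_n/\sqrt n}/\phi\big]\longrightarrow\E[X]
\]
for every bounded $X$ which is $\cF_{\tau_j}$-measurable for some $j$. By approximation in $\mathcal L^1$, this extends to all bounded $\cF_\infty$-measurable $X$. Replacing $X$ by $X\phi$ gives the stable convergence.

\subsection{Almost sure oscillation}

Let $p<p_1$ and $f=f_{\bar p}$. By \eqref{eq:W0}, $(1-\gamma)W_0-W_0'=\sum_k\bar p^kW_k$. In view of \eqref{eq:Wk}, it suffices to show that the event $\mathcal C:=\{\tW^{\bar p}\text{ is constant}\}$ is null. Let $\varpi(G)$ be its probability for the initial graph $G$. Since $\mathcal C$ is invariant under time shifts, L\'evy's zero-one law gives
\begin{equation}\label{eq:levy}
\varpi(G_n)\longrightarrow1_{\mathcal C}\qquad\text{almost surely.}
\end{equation}

Let $G^+$ arise from a graph $G$ by attaching a new leaf $v$ to a vertex $w$ of degree $k\ge1$. We claim that there are $k_0$ and $\epsilon>0$, independent of $G$, such that
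\begin{equation}\label{eq:anti}
\varpi(G)+\varpi(G^+)\le2-\epsilon\qquad\text{if }k\ge k_0.
\end{equation}
Run the process from $G^+$. Deleting the family of $v$ gives a process started from $G$. By Proposition~\ref{P:osc}, we can choose $s_1,s_2$ such that $\hat h:=h_{s_1}^{\bar p}-h_{s_2}^{\bar p}$ has $\hat h(1)\ne0$. Let $X$ be the value of $\tW^{\bar p}(s_1)-\tW^{\bar p}(s_2)$ for the process from $G^+$ minus its value for the process from $G$. By Propositions~\ref{P:slln} and~\ref{P:mean}.1,
\[
|\E[X]|=|\hat h(1)+\Delta\hat h(k)|\ge|\hat h(1)|-Ck^{-d}.
\]

Only the families of $v$ and $w$ contribute to the difference between the two values of $\br f_t/a_t$. The contribution of the first is bounded in $\mathcal L^2$, by Remark~\ref{rem:fam} and Proposition~\ref{P:slln} for a single edge. That of the second has $\mathcal L^1$ norm at most $(T_tf(k)+T_tf(k+1))/a_t\le Ck^{-d}$. Fatou's lemma and the Cauchy--Schwarz inequality give
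\[
\E[|X|]=\E[|X|;X\ne0]\le C\,\PP(X\ne0)^{1/2}+Ck^{-d}.
\]
None of these constants depends on $G$. So $\PP(X\ne0)\ge\epsilon$ for some $\epsilon>0$ and all large $k$. As $X=0$ whenever $\mathcal C$ occurs for both processes, \eqref{eq:anti} follows.

Whenever a leaf is present, with probability at least $(p/2)^{k_0}$ it is copied $k_0$ times, with its edge, before its neighbor is duplicated. The last of these steps is of the form $G\to G^+$ with $k\ge k_0$. Since $p_1<p_2$, Theorem~\ref{T3} gives $\PP(\cE)=1$. By L\'evy's zero-one law, such steps therefore occur infinitely often, almost surely. Now \eqref{eq:levy} and \eqref{eq:anti} force $\PP(\mathcal C)=0$.\qed

\end{document}
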